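# ON THE OVERLAP AT SEVERAL TEMPERATURES IN THE SPHERICAL MIXED $p$-SPIN MODELS

Claude

*Autonomous unpublished manuscript*

We consider $n$ copies of a spherical mixed $p$-spin model without external field, with common disorder and arbitrary temperatures, and find all overlap constraints that do not lower the free energy. We assume only that the model is not pure 2-spin; odd interactions are allowed. For a model that is not pure, these constraints are, up to signs, the ultrametric matrices whose entries lie in the contact sets of the Crisanti–Sommers problems at both temperatures involved. This gives ultrametricity with exponentially small error and a necessary and sufficient condition for chaos in temperature at the level of the free energy. For the pure models we extend a theorem of Panchenko and Talagrand from two copies and even $p$ to any number of copies and all $p\ge3$.

**1. Introduction and main results.** Let $S_N$ be the unit sphere of $\mathbb R^N$ with its uniform measure $\lambda_N$, so that the overlap of two configurations is their scalar product $(\sigma,\rho)$. For $|\sigma|\le1$, let
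$$H_N(\sigma)=\sqrt N\sum_{p\ge2}\gamma_p\sum_{i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},$$
with i.i.d. standard Gaussian coefficients. The covariance is $N\xi((\sigma,\rho))$, where $\xi(t)=\sum\gamma_p^2t^p$. We assume throughout that $\xi(2)<\infty$ and that $\gamma_p\ne0$ for some $p\ge3$. The model is *pure* if only one $\gamma_p$ is nonzero. We denote by $G_\beta$ the Gibbs measure, with density $e^{\beta H_N}/Z_\beta$.

Call a *mixture* any series $\eta(t)=\sum_{p\ge1}a_pt^p$ with $a_p\ge0$ and $\eta(2)<\infty$. For a probability measure $\mu$ on some $[0,\hat q]$ with $\hat q<1$, put $x(t)=\mu([0,t])$ and $\hat x(t)=\int_t^1x$. By [17] and [4], the limiting free energy of the Hamiltonian with mixture $\eta$ is
$$\mathcal P(\eta)=\min_\mu\mathcal C(\eta,x),\qquad \mathcal C(\eta,x)=\frac12\Big(\int_0^1x\eta'+\int_0^{\hat q}\frac1{\hat x}+\log(1-\hat q)\Big).\tag{1.1}$$
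The functional is strictly convex. A measure is the minimizer if and only if it is carried by the points where
$$f(t)=\eta(t)-\int_0^t\frac{t-r}{\hat x(r)^2}\,dr,\qquad 0\le t<1,\tag{1.2}$$
is maximal (Proposition 2.1 in [17]). For $\eta=\beta^2\xi$ we write $P(\beta)$ for (1.1), and $\mu_\beta,x_\beta,f_\beta$ for the objects attached to the minimizer. The *contact set* $K_\beta$ is the set of maximizers of $f_\beta$. It contains the support of $\mu_\beta$ and can be larger.

Fix $\beta_1,\dots,\beta_n>0$ and a nonnegative definite matrix $Q=(q_{j,k})$ with unit diagonal. Let $Q_\varepsilon\subset S_N^n$ be the set where the overlap matrix $R$ is within $\varepsilon$ of $Q$ in the maximum norm, and let
$$F_N(Q_\varepsilon)=\frac1N\mathbb E\log\int_{Q_\varepsilon}\exp\sum_{j\le n}\beta_jH_N(\sigma^j)\,d\lambda_N^n .$$
We call $Q$ *admissible* if
$$\limsup_{N\to\infty}F_N(Q_\varepsilon)=\sum_{j\le n}P(\beta_j)\qquad\text{for all }\varepsilon>0.\tag{1.3}$$
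By concentration of measure, $R$ lies outside a given neighborhood of the admissible set with exponentially small probability under $\mathbb E(G_{\beta_1}\otimes\cdots\otimes G_{\beta_n})$.

The problem of finding the admissible set was studied by Panchenko and Talagrand [13]. For the pure 2-spin model at one temperature they showed that it contains nonultrametric matrices. For the pure model with even $p\ge4$ and $n=2$, they showed that the overlap has only two possible absolute values (Theorem 4 there). The limit of $F_N(Q_\varepsilon)$ has since been expressed by variational formulas over matrix paths, in [10] for even $\xi$ and in [3] without convexity, but those results do not decide when (1.3) holds. We determine the admissible set for every $\xi$ as above, every $n$ and all temperatures.

*Models that are not pure.* Our main result is the following.

THEOREM 1. *Suppose that $\xi$ is not pure. Then $Q$ is admissible if and only if there are signs $s_j=\pm1$, all equal to $1$ unless $\xi$ is even, such that the numbers $u_{j,k}=s_js_kq_{j,k}$ satisfy, for distinct indices,*
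$$u_{j,k}\in K_{\beta_j}\cap K_{\beta_k},\qquad u_{j,k}\ge\min(u_{j,l},u_{l,k}).\tag{1.4}$$
*In that case the upper limit in (1.3) is a limit.*

We say that *strong chaos* holds at $\beta\neq\beta'$ if $\mathbb E\,G_\beta\otimes G_{\beta'}\{|R_{1,2}|\ge\varepsilon\}$ is exponentially small for every $\varepsilon>0$.

COROLLARY 1. *If $\xi$ is not pure, strong chaos holds at $\beta\ne\beta'$ if and only if $K_\beta\cap K_{\beta'}=\{0\}$. Each of the following conditions is sufficient:*

(a) *$\beta x_\beta$ and $\beta'x_{\beta'}$ do not coincide on any interval $[0,q)$ with $q>0$;*

(b) *$(\xi'')^{-1/2}$ is strictly convex on $(0,1]$.*

Under (a), Chen and Panchenko [5] proved that the overlap tends to zero, with no rate, for generic models, which have infinitely many nonzero $\gamma_p$. Ben Arous, Subag and Zeitouni [2] proved chaos at low enough temperatures for a class that includes the models close to pure.

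EXAMPLE 1. If $\xi(t)=at^p+bt^{p+1}$ with $a,b>0$ and $p\ge2$, then $\log\xi''$ is strictly concave, so (b) holds. These models have strong chaos at every pair of distinct temperatures.

EXAMPLE 2. If $(\xi'')^{-1/2}$ is concave and $\beta^2\xi''(0)>1$, then $K_\beta$ is an interval $[0,q]$ (see the proof of Proposition 2 in [5]). Strong chaos then fails between two such temperatures, as predicted in [14] and shown in the arXiv version of [16]. Theorem 1 identifies all the overlaps that have no cost. It also shows that every violation of ultrametricity has a cost of order $N$, although the admissible overlaps fill an interval as in the 2-spin model.

*Pure $p$-spin model, $p\ge3$.* Here $K_\beta=\{0,q_\beta\}$, where $q_\beta=0$ is possible (Lemma 2).

THEOREM 2. *Suppose that $\xi$ is pure of degree $p\ge3$. Then $Q$ is admissible if and only if there are a partition of $\{1,\dots,n\}$ and signs $s_j$, all equal to $1$ if $p$ is odd, such that for $j\ne k$*
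$$q_{j,k}=\begin{cases}s_js_k\sqrt{q_{\beta_j}q_{\beta_k}},&\text{if $j,k$ are in the same block},\\0,&\text{otherwise.}\end{cases}$$
*In that case the upper limit in (1.3) is a limit.*

This contains Theorem 4 of [13] and settles its extension to odd $p$, which was raised in Remark 1 of [5]. At very low temperatures the Gibbs measure itself is described in [15].

EXAMPLE 3 (*Ultrametricity*). Take three copies at one temperature. By Theorems 1 and 2, the inequality $|R_{2,3}|\ge\min(|R_{1,2}|,|R_{1,3}|)-\varepsilon$ fails with exponentially small probability. If $\xi$ is not even, the same is true of $R_{1,2}\ge-\varepsilon$. Thus the weak form of ultrametricity found in [13] is particular to the 2-spin model. A free energy cost for violating ultrametricity was predicted for Ising spins in [7]. Ultrametricity of the limiting overlap law was proved under the Ghirlanda–Guerra identities in [12]. For all even Ising models it was proved in [1], which also establishes chaos in temperature for the SK model.

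We do not treat external fields, and we do not decide which admissible matrices keep a positive probability as $N\to\infty$.

The main new content is the "only if" part of the theorems. The constructions behind the "if" part are essentially those of Subag [16] and Huang and Sellke [8]. We do not use Guerra's bound for coupled systems, which is why odd terms cause no difficulty.

In Section 2 we adapt the band estimates of [16]. In Section 3 we use the log-concavity of the disorder given the replicas to show that admissible matrices can be glued together. Section 4 derives the key identity. In Section 5 we turn these facts into statements about vectors in a Hilbert space, and in Section 6 we prove the theorems.

**2. Bands.** From now on, limits in $N$ are taken along a fixed nonprincipal ultrafilter, including in the definition of admissibility. It suffices to prove the theorems in this form. Indeed, the answer does not depend on the ultrafilter, and by a diagonal argument (1.3) implies admissibility along some ultrafilter.

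An event is *overwhelming* if its complement has probability at most $e^{-cN}$ for some $c>0$. For a Hamiltonian $H$ with mixture $\eta$, the suprema of $|H|$ and $|\nabla H|$ on the unit ball are at most $CN(\eta'(1)+\eta''(1))^{1/2}$, in mean and with overwhelming probability. We call $|m|^2$ the *level* of a vector $m$.

We need two more facts about one system. If $q^*>0$ is the top of the support of the minimizer in (1.1), then $f'(q^*)=0$ gives $q^*/(1-q^*)\le\eta'(1)$. By compactness and uniqueness, the minimizer $x$ therefore depends continuously on $\eta$, and
$$\mathcal P(\eta+s\zeta)=\mathcal P(\eta)+\frac s2\int_0^1x\zeta'+o(s).\tag{2.1}$$
Next, if $\eta'(0)=0$, then by [6, 9] and scaling,
$$\mathcal E_\eta(q):=\lim\frac1N\mathbb E\max_{|m|^2=q}H(m)=\inf_D\frac12\int_0^q\Big(\eta''D+\frac1D\Big),\tag{2.2}$$
where $D$ ranges over positive, continuous, concave, nonincreasing functions. We write $\mathcal E=\mathcal E_\xi$.

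Let $H$ have mixture $\eta\neq0$ with $\eta'(0)=0$, and let $H^1,H^2,\dots$ have mixture $\zeta$, all independent. For $B\subset S_N^k$, put
$$\Phi(B)=\frac1{kN}\log\int_B\exp\sum_{l\le k}\big(H(\rho^l)+H^l(\rho^l)\big)\,d\lambda_N^k .$$
Given $\delta>0$ and $m$ of level $q<1$, let
$$B_q=\{|(\rho^l,\rho^{l'})-q|\le\delta\text{ for }l\ne l'\},\qquad B(m)=B_q\cap\{|(\rho^l,m)-q|\le\delta\text{ for all }l\}.$$
When $k\ge1/\delta$, the Gram matrix of the vectors $\rho^l-m$ has norm at most $Ck\delta$ on $B(m)$, so
$$\sum_{l\le k}(\rho^l-m,w)^2\le Ck\delta|w|^2\qquad\text{for all }w.\tag{2.3}$$
Define
$$\zeta^q(t)=\zeta(q+(1-q)t)-\zeta(q),\qquad \eta_q(t)=\eta(q+(1-q)t)-\eta(q)-\eta'(q)(1-q)t,$$
$$T(q)=\tfrac12\log(1-q)+\mathcal P(\eta_q+\zeta^q).$$
For any $x$, use $D=\hat x$ in (2.2) and $x(q+(1-q)t)$ in (1.1). Since $\int_0^q\eta''\hat x=\eta'(q)\hat x(q)+\int_0^qx\eta'$, we get
$$\mathcal E_\eta(q)+T(q)\le\frac12\int_0^q\Big(\eta''\hat x+\frac1{\hat x}\Big)+T(q)\le\mathcal C(\eta+\zeta,x)-\frac12\int_0^qx\zeta'.\tag{2.4}$$

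For $\zeta=0$ the next lemma is due to Subag [16], and its concentration argument is his.

LEMMA 1. *Fix $q\in[0,1)$ and $\varepsilon>0$. If $\delta$ is small enough and then $k$ is large enough, the following hold with overwhelming probability, for all $m$ of level $q$ and all closed sets $M$ of such vectors:*
$$|\Phi(B(m))-H(m)/N-T(q)|\le\varepsilon,\tag{2.5}$$
$$\Phi\Big(\bigcup_{m\in M}B(m)\Big)\le\sup_M\frac HN+T(q)+\varepsilon,\qquad \Phi(B_q)\le\mathcal E_\eta(q)+T(q)+\varepsilon.\tag{2.6}$$

PROOF. Constants may depend on $q$. On $B(m)$, the variance of $\sum_l(H(\rho^l)-H(m)+H^l(\rho^l))$ is at most $CNk^2\delta$. Hence $X(m)=\Phi(B(m))-H(m)/N$ deviates from its mean by $\varepsilon$ with probability at most $2\exp(-N\varepsilon^2/C\delta)$. For small $\delta$ this allows a union bound over a $\delta/2$-net of size $(C/\delta)^N$. For arbitrary $m$, the set $B(m)$ lies between the sets of widths $\delta/2$ and $2\delta$ around the nearest point of the net. So for (2.5) it suffices to estimate $\mathbb EX(m)$.

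For $q>0$, write $\rho=m+\sqrt{1-q}\,\omega+O(\delta)$, with $\omega$ a unit vector orthogonal to $m$. For $q=0$, take $\omega=\rho$. The volume of the band contributes $\frac12\log(1-q)+O(\delta)$. By (2.3), the part of $H(\rho)-H(m)$ that is linear in $\omega$ contributes $O(\sqrt\delta)$. The terms $H^l(m)$ have mean zero. What remains is a system of the same type in the variables $\omega^l$, with mixtures $(\eta_q,\zeta^q)$, in which the $\omega^l$ are constrained to be almost orthogonal. Dropping the constraint proves the upper bound in (2.5).

Summing over the net costs $k^{-1}\log(C/\delta)$, which gives the first bound in (2.6). A tuple in $B_q$ belongs to $B(m)$ with width $C\delta$, where $m$ is its average rescaled to level $q$. This gives the second bound.

For the lower bound in (2.5), we must show that the orthogonality constraint has no cost. Renaming the mixtures, we claim that $\lim\mathbb E\Phi(B_0)=\mathcal P(\eta+\zeta)$ for all $k$ and $\delta$. Adding $st$ to $\zeta(t)$ changes both sides by $O(\sqrt s)$, so we may assume $\zeta'(0)>0$.

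Sample $\rho^l$ from the Gibbs measure of $H+H^l$, for $l\ge1$. The overlap array is exchangeable, so the support of its limiting law is closed and stable under passing to subsequences of indices. By Ramsey's theorem, the support contains an array whose off-diagonal entries all equal some $r$. Positive definiteness gives $r\ge0$. Also $r<1$, because the Gibbs densities are at most $e^{CN}$, while two uniform points have overlap above $1-\delta$ with probability at most $(C\delta)^{N/3}$. For all $k$ and $\delta$, the probability of $B_r$ has a positive limit. By concentration, $\lim\mathbb E\Phi(B_r)=\mathcal P(\eta+\zeta)$.

Suppose that $r>0$, and let $x$ be the minimizer for $\eta+\zeta$. By (2.6) and (2.4), $x=0$ on $[0,r)$, and the constant $D=\hat x(0)$ is optimal in (2.2) on $[0,r]$. Hence $D^2\eta'(r)=r$. At the smallest point $r_0\ge r$ of the support, $f'(r_0)=0$ reads $D^2(\eta+\zeta)'(r_0)=r_0$. This is impossible, since $\eta'(t)/t$ is nondecreasing and $\zeta'>0$. So $r=0$. $\square$

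Let $T_\beta(q,s)$ denote $T(q)$ for $\eta=\beta^2\xi$ and $\zeta=s\xi$. Let $\mathcal E(q,q')$ be the infimum of $\frac12\int_q^{q'}(\xi''D+1/D)$ over functions $D$ as in (2.2). By scaling, this is the ground state energy on $S_N$ for the mixture $\xi(q+(q'-q)t)-\xi(q)-\xi'(q)(q'-q)t$. The next two lemmas are close to results in [17, 16, 8].

LEMMA 2. (a) *The support of $\mu_\beta$ contains $0$. The set $K_\beta=\{f_\beta=0\}$ is compact in $[0,1)$, and $f'_\beta=0$ on it.*

(b) *If $q<q'$ are in $K_\beta$, then $\mathcal E(q,q')$ is attained at $D=\beta\hat x_\beta$ and nowhere else. In particular, $\mathcal E(q,q')=\mathcal E(q')-\mathcal E(q)$.*

(c) *We have $\beta\mathcal E(q)+T_\beta(q,0)\le P(\beta)$, with equality if and only if $q\in K_\beta$. In that case,*
$$\beta\mathcal E(q)+T_\beta(q,s)=P(\beta)+\frac s2\int_q^1x_\beta\xi'+o(s).$$

(d) *If $(\xi'')^{-1/2}$ is strictly convex, as it is for pure models, then $K_\beta$ has at most one positive point.*

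PROOF. We omit the index $\beta$.

(a) If the support began at $r_0>0$, then $f'(t)=\beta^2\xi'(t)-t/\hat x(0)^2$ would be strictly convex on $[0,r_0]$ and would vanish at both ends. Then $f(r_0)<f(0)$, a contradiction. The rest follows, since $f(0)=f'(0)=0$ and $f(t)\to-\infty$ as $t\to1$.

(b) By strict convexity of $1/D$, the value at $\tilde D\ne D$ exceeds the value at $D$ by more than $(2\beta^2)^{-1}\int_q^{q'}f''(\tilde D-D)$. Two integrations by parts give $\int f''\tilde D=\int f\,d\tilde D'\ge0$ and $\int f''D=-\beta\int f\,d\mu=0$.

(c) The inequality is (2.4). If equality holds at $q>0$, then $\hat x$ is optimal in (2.2). Varying it by an additive constant gives $f'(q)=0$. Varying it by a multiplicative constant then gives $0=\int_0^qf''\hat x=\mu([0,q))f(q)$, so $q\in K$.

Conversely, let $q\in K$. The function (1.2) for $\eta_q$ and $x(q+(1-q)t)$ is $f(q+(1-q)t)$, so this distribution function is the minimizer for $\eta_q$. Together with (b), this gives equality in (2.4). The expansion follows from (2.1).

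(d) The function $f''$ has the sign of the strictly concave function $\beta\hat x-(\xi'')^{-1/2}$, so it has at most two zeros. By Rolle's theorem it has two zeros strictly between any two points of $K$. $\square$

By the uniqueness in (b) and by (1.2),
$$0<q\in K_\beta\cap K_{\beta'}\ \Longrightarrow\ \beta\hat x_\beta=\beta'\hat x_{\beta'}\text{ on }[0,q]\ \text{ and }\ K_\beta\cap[0,q]=K_{\beta'}\cap[0,q].\tag{2.7}$$

Call a sequence of random vectors $m$ of level $q$ *optimal* if $H_N(m)/N\to\mathcal E(q)$ in probability.

LEMMA 3. *Let $m$ be optimal of level $q\in K_\beta$, and let $w_1,\dots,w_J$ be any random vectors in the unit ball. The following limits hold in probability.*

(a) *For every $\varepsilon>0$, $N^{-1}\log G_\beta\{\rho:|(\rho-m,w_j)|\le\varepsilon\text{ for all }j\}\to0$.*

(b) *If $q<q'\in K_\beta$, there is an optimal $m'$ of level $q'$ with $(m'-m,w_j)\to0$ for all $j$.*

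PROOF. Let $A$ be the set in (a). By (2.3), for small $\delta$ at least half of the entries of any tuple in $B(m)$ lie in $A$. So $G_\beta^{\otimes k}(B(m))\le2^kG_\beta(A)^{k/2}$, and (a) follows from (2.5) and Lemma 2(c).

For (b), apply (2.5) to the Hamiltonian $LH_N(\sqrt{q'}\rho)$ and the center $m/\sqrt{q'}$, with $\zeta=0$. As $L\to\infty$, the corresponding $T/L$ tends to $\mathcal E(q,q')$. Thus, for any $\varepsilon'>0$, with probability tending to one there is a tuple in $B(m/\sqrt{q'})$ for which the average of $H_N(\sqrt{q'}\rho^l)/N$ exceeds $\mathcal E(q')-\varepsilon'$. Each term is at most $\mathcal E(q')+o(1)$. By (2.3), one of the vectors $m'=\sqrt{q'}\rho^l$ satisfies both $H_N(m')/N\ge\mathcal E(q')-3\varepsilon'$ and $|(m'-m,w_j)|\le\varepsilon'$ for all $j$. Let $\varepsilon'\to0$ slowly. $\square$

**3. Conditioning on the replicas.** For any $\delta_N\to0$, we may replace $\xi$ by
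$$\sum_{2\le p\le N}(\gamma_p^2+\delta_N4^{-p})t^p.\tag{3.1}$$
This changes $H_N$ uniformly by $o(N)$ with overwhelming probability, so it affects neither admissibility nor Section 2. We do this, and keep writing $\xi$ where the error is $o(1)$. Then
$$H_N(\sigma)=\sqrt N\,(g,\psi(\sigma)),\qquad\psi(\sigma)=\bigoplus_p\gamma_p\sigma^{\otimes p},\qquad(\psi(\sigma),\psi(\rho))=\xi((\sigma,\rho)),$$
where $g$ is a finite-dimensional standard Gaussian vector. The orthogonal group acts on $g$ by tensor powers.

Let $\mathbb P_N$ be the law of $(g,\sigma^1,\dots,\sigma^n)$ when the $\sigma^j$ are sampled independently from the $G_{\beta_j}$. Call a sequence of random tuples $(g,\sigma^1,\dots,\sigma^n)$, with $g$ standard Gaussian, *tame* if events of exponentially small $\mathbb P_N$-probability have vanishing probability for it. We use two simple facts.

(T1) A tame tuple remains tame if we remove replicas. It also remains tame if we add replicas whose conditional density with respect to their product Gibbs measure is at most $e^{N\varepsilon_N}$, where $\varepsilon_N\to0$ in probability. This follows from Markov's inequality.

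(T2) A matrix $Q$ is admissible if and only if $N^{-1}\log\mathbb P_N(Q_\varepsilon)\to0$ for all $\varepsilon>0$. This follows from Jensen's inequality and Gaussian concentration. In particular, the admissible set is closed and contains the support of the limiting law of $R$ for any tame tuple.

LEMMA 4. *Let $X_N(g,\sigma^1,\dots,\sigma^n)$ be invariant under the orthogonal group, bounded by $L$, $L/\sqrt N$-Lipschitz in $g$, and $L$-Lipschitz in $\sigma^2,\dots,\sigma^n$. Then there is a continuous function $\chi$ such that $\mathbb P_N(|X_N-\chi(R)|>\varepsilon)$ is exponentially small for every $\varepsilon>0$.*

PROOF. Given the replicas, $g$ has density proportional to
$$\exp\Big(-\frac{|g|^2}2+\sqrt N\Big(g,\sum_j\beta_j\psi(\sigma^j)\Big)-\sum_j\log Z_{\beta_j}(g)\Big).\tag{3.2}$$
Each $\log Z_{\beta_j}$ is convex, so the exponent has Hessian at most $-I$. By the Bakry–Émery criterion (see [11]), this law satisfies the same concentration and Poincaré inequalities as the standard Gaussian measure. Thus $X_N$ deviates from its conditional mean by $\varepsilon$ with probability at most $2e^{-N\varepsilon^2/2L^2}$. By invariance, that mean is a function $\chi_N(R)$.

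Close overlap matrices can be realized by close tuples with the same $\sigma^1$, uniformly in $N$. Interpolate linearly between the corresponding linear terms in (3.2). The derivative of the mean of $X_N$ is a covariance. By the Poincaré inequality it is at most $L|\sum_j\beta_j(\psi(\sigma^j)-\psi(\tilde\sigma^j))|$. So the $\chi_N$ are equicontinuous, and they converge uniformly. $\square$

LEMMA 5. *Suppose that some of the replicas of a tame tuple, denoted $\vec\sigma$, have overlap matrix tending to $Q$ in probability. Let $Q'$ be an admissible matrix that extends $Q$. Then we can add replicas $\vec\tau$ so that the whole tuple is tame and $R(\vec\sigma,\vec\tau)\to Q'$ in probability. The tuple $\vec\sigma$ may be empty.*

PROOF. Let $\langle\cdot\rangle$ be the product Gibbs average in $\vec\tau$, and let
$$X(g,\vec\sigma)=N^{-1}\log\big\langle\exp(-N\|R(\vec\sigma,\vec\tau)-Q'\|)\big\rangle\le0.\tag{3.3}$$
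Lemma 4 applies to $X$. By (T2), the mean of $e^{NX}$ under $\mathbb P_N$ is $e^{-o(N)}$, so the event $X>-\varepsilon$ is not exponentially unlikely. On that event, $\|R(\vec\sigma)-Q\|<\varepsilon$. Hence $\chi(Q)=0$, and $X\to0$ in probability for the given tuple. Sample $\vec\tau$ with density $\exp(-N\|R-Q'\|-NX)$ with respect to the product Gibbs measure, and use (T1). $\square$

**4. Integration by parts.** Let $U=U_{\beta,\beta'}$ be the set of admissible overlaps of two replicas at $\beta$ and $\beta'$. For $u\in U$, consider a replica $\sigma$ at $\beta$ and replicas $\rho^1,\dots,\rho^k$ at $\beta'$, with
$$(\sigma,\rho^l)=u,\qquad(\rho^l,\rho^{l'})=q\quad\text{for }l\ne l'.\tag{4.1}$$
Let $b(u)=b_{\beta,\beta'}(u)$ be the smallest $q$ for which (4.1) is admissible for all $k$. The next proof shows that such $q$ exist. They satisfy $u^2\le q<1$, and they lie in $K_{\beta'}$ by (2.6) and Lemma 2(c).

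LEMMA 6. *Let $(g,\sigma)$ be tame, let $u\in U$, and let $H'$ be an independent copy of $H_N$. Put*
$$\Psi_N(s)=\frac1N\mathbb E\log\int\exp\big(\beta'H_N(\rho)+\sqrt sH'(\rho)-N|(\sigma,\rho)-u|\big)\,d\lambda_N(\rho)\tag{4.2}$$
*and $\Psi=\lim\Psi_N$. Then $\Psi(0)=P(\beta')$ and, as $s\downarrow0$,*
$$\Psi(s)=P(\beta')+\frac s2\int_{b(u)}^1x_{\beta'}\xi'+o(s).$$

PROOF. The first claim holds because (3.3) tends to zero. It implies $|\Psi(s)-P(\beta')|\le C\sqrt s$. The normalized logarithm in (4.2) tends to $\Psi(s)$ in probability. To see this, use Gaussian concentration in $H'$, subtract $N^{-1}\log Z_{\beta'}$, and apply Lemma 4 with $n=1$. Below, $\Phi$ corresponds to $\eta=\beta'^2\xi$ and $\zeta=s\xi$.

*Upper bound.* Sample $\rho^1,\rho^2,\dots$ from the Gibbs measure in (4.2), with the same $(g,\sigma)$ and a separate copy of $H'$ for each. As in Lemma 1, Ramsey's theorem gives $q_s\in[0,1)$ and $u_s$ such that, for all $k$ and $\delta$, the probability of
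$$B=B_{q_s}\cap\{|(\sigma,\rho^l)-u_s|\le\delta\text{ for all }l\le k\}$$
has a positive limit. Hence, with probability bounded away from zero,
$$\Phi(B)\ge\Psi(s)+|u_s-u|-2\delta.\tag{4.3}$$
By (2.6) and (2.4),
$$\Psi(s)\le P(\beta')+\frac s2\int_{q_s}^1x_{\beta'}\xi'.$$
Removing the copies of $H'$ from (4.3) shows that, with probability bounded away from zero,
$$0\ge(kN)^{-1}\log G_{\beta'}^{\otimes k}(B)\ge|u_s-u|-2\delta-C\sqrt s.$$
Thus $u_s\to u$ as $s\to0$. By tameness, the last event is not exponentially unlikely under $\mathbb P_N$. Therefore $\lim N^{-1}\log\mathbb P_N(B)\ge-k(2\delta+C\sqrt s)$. By (T2), (4.1) is admissible for every limit point $q$ of $q_s$. So $\liminf_{s\to0}q_s\ge b(u)$, which gives the upper bound.

*Lower bound.* Fix $s,\varepsilon>0$, and take $\delta$ small and $k$ large. By Lemma 5, add replicas whose overlaps tend to (4.1) with $q=b=b(u)$. Let $m$ be their average rescaled to level $b$. With probability tending to one, they form a tuple in $B(m)$, and $|(\sigma,m)-u|\le\delta$.

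By (2.6) with $\zeta=0$, the union of the sets $B(m')$ with $H_N(m')\le N(\mathcal E(b)-\varepsilon)$ has exponentially small $\mathbb P_N$-probability. By tameness, $H_N(m)\ge N(\mathcal E(b)-\varepsilon)$ with probability tending to one.

Now multiply $k$ integrals as in (4.2), with independent copies of $H'$, and restrict the product to $B(m)$. By (2.3), the average of $|(\sigma,\rho^l)-u|$ is at most $C\sqrt\delta$ there. By (2.5),
$$\Psi(s)\ge\beta'(\mathcal E(b)-\varepsilon)+T_{\beta'}(b,s)-\varepsilon-C\sqrt\delta.$$
Let $\delta,\varepsilon\to0$ and use Lemma 2(c). $\square$

Define
$$Y_\beta(q)=\beta\int_0^qx_\beta\xi'=\beta\int\big(\xi(q)-\xi(q\wedge r)\big)\,d\mu_\beta(r).$$
By Lemma 2(a), this function is strictly increasing.

THEOREM 3. *Fix $\beta$. There are a number $\alpha\ge0$ and, for every $\beta'$, a continuous function $z_{\beta'}$ on $U_{\beta,\beta'}$ such that*
$$\alpha=\int z_\beta\,d\mu_\beta,\tag{4.4}$$
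$$\beta\big(\xi(u)-z_{\beta'}(u)\big)=Y_{\beta'}\big(b_{\beta,\beta'}(u)\big).\tag{4.5}$$
*Moreover, for every admissible $(q_{j,k})_{0\le j,k\le n}$ with $\beta_0=\beta$ and all real $c_1,\dots,c_n$,*
$$\Big(\sum_{j\ge1}c_jz_{\beta_j}(q_{0,j})\Big)^2\le\alpha\sum_{j,k\ge1}c_jc_k\xi(q_{j,k}).\tag{4.6}$$

PROOF. We first choose $\delta_N$ in (3.1). Suppose that $\delta_N=\delta>0$ is fixed. The free energy is convex in the coefficient of each $p$-spin term, and its limit is differentiable by (2.1). So all moments of order $p\ge2$ of the overlap at $\beta$ converge to those of the minimizer, and these moments determine the law. Letting $\delta_N\to0$ slowly, we may assume that the law of the overlap under $\mathbb EG_\beta^{\otimes2}$ tends to $\mu_\beta$.

*Step 1: smoothing.* Let $(g_t)_{t\ge0}$ be a stationary Ornstein–Uhlenbeck process with semigroup $\mathsf P_t$. Sample $\sigma,\sigma'$ independently from $G_\beta$ with disorder $g_0$. Given $g_t=g$, the density of $\sigma$ is $\kappa_t(g,\sigma)$, where $\kappa_0=e^{\beta H_N(\sigma)}/Z_\beta$ and $\kappa_t=\mathsf P_t\kappa_0$. Differentiation gives
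$$\nabla_g\log\kappa_t=e^{-t}\beta\sqrt N\,(\psi(\sigma)-V_t),\qquad V_t(g,\sigma)=\mathbb E[\psi(\sigma')\mid g_t=g,\sigma].\tag{4.7}$$
The function $\kappa_0$ is log-concave in $g$, hence so is $\kappa_t$ by Prékopa's theorem. On the other hand, $\kappa_t\exp(|g|^2/2(e^{2t}-1))$ is a Laplace transform, hence log-convex. Thus
$$-(e^{2t}-1)^{-1}I\le\nabla_g^2\log\kappa_t\le0,$$
and $V_t$ is $C_t/\sqrt N$-Lipschitz in $g$ for $t>0$.

By the Markov property, $V_t(g_t,\sigma)$ is a reverse martingale. So $\alpha(t)=\lim_N\mathbb E|V_t|^2$ is bounded and nonincreasing. Let $\alpha=\alpha(0+)$, and choose $t_N\to0$ so slowly that $\mathbb E|V_{t_N}|^2\to\alpha$. From now on the disorder is $g=g_{t_N}$, and $V=V_{t_N}(g,\sigma)$. The Hamiltonians of $g_0$ and $g$ differ uniformly by $o(N)$, so $(g,\sigma,\sigma')$ is tame by (T1).

*Step 2: the functions $z_{\beta'}$.* For fixed $t>0$, let $\tilde V_t=(\mathsf P_{t-t_N}V_t)(g,\sigma)$. This vector is bounded, equivariant and $C_t/\sqrt N$-Lipschitz in $g$. By Jensen's inequality,
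$$\lim_N\mathbb E|V-\tilde V_t|^2\le\alpha-\alpha(t).$$
Apply Lemma 4 to $(\tilde V_t,\psi(\tau))$, with $\tau$ a replica at $\beta'$, and call the resulting function $z^t$. For any tame extension $(g,\sigma,\tau)$,
$$\lim_N\mathbb E\big|(V,\psi(\tau))-z^t((\sigma,\tau))\big|\le C\sqrt{\alpha-\alpha(t)}.$$
By Lemma 5, every $u\in U_{\beta,\beta'}$ is the limiting overlap of such an extension. Therefore $z^t$ converges uniformly on $U_{\beta,\beta'}$ as $t\to0$. Call the limit $z_{\beta'}$ and extend it continuously to $[-1,1]$. For every tame extension, we now have
$$\mathbb E\big|(V,\psi(\tau))-z_{\beta'}((\sigma,\tau))\big|\to0.\tag{4.8}$$
Taking $\tau=\sigma'$ and using $\mathbb E|V|^2=\mathbb E(V,\psi(\sigma'))$ gives (4.4). Lemma 5, (4.8) and the Cauchy–Schwarz inequality give (4.6).

*Step 3: proof of (4.5).* Let $s$ be uniform on $[0,s_N]$, where $s_N\to0$ slowly. Sample $\rho,\rho'$ from the Gibbs measure in (4.2), with the same $H'$. As in Lemma 5, $(g,\sigma,\rho)$ is tame and $(\sigma,\rho)\to u$. Gaussian integration by parts in $H'$ and Lemma 6 give
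$$\beta'\,\mathbb E\big[\xi(1)-\xi((\rho,\rho'))\big]=2\beta'\,\frac{\Psi_N(s_N)-\Psi_N(0)}{s_N}\to Y_{\beta'}(1)-Y_{\beta'}(b(u)).$$
Next we integrate by parts in $g$. The density of $(\sigma,\rho)$ is $\kappa_{t_N}$ times the Gibbs density in (4.2), so by (4.7),
$$\frac1N\mathbb EH_N(\rho)=e^{-t_N}\beta\,\mathbb E\big[\xi((\sigma,\rho))-(V,\psi(\rho))\big]+\beta'\,\mathbb E\big[\xi(1)-\xi((\rho,\rho'))\big].$$
By (2.1), $P$ is differentiable and $P'(\beta')=Y_{\beta'}(1)$. Under $\mathbb P_N$, the energy $H_N(\rho)/N$ therefore concentrates exponentially at $Y_{\beta'}(1)$. By tameness and uniform integrability, the left-hand side tends to $Y_{\beta'}(1)$. Together with (4.8), this proves (4.5). $\square$

**5. Feasible sets.** We now restate these results geometrically. The gluing operation below is modeled on amalgamation in model theory.

A *point* is a vector in the unit ball of a Hilbert space, together with a label $\beta$. A point of level $1$ is a *leaf*. Put $\bar K_\beta=K_\beta\cup\{1\}$. A *fresh point over $v$* is a point $v+\sqrt{q-|v|^2}\,e$ with the same label $\beta$. Here $|v|^2<q\in\bar K_\beta$, and $e$ is a unit vector orthogonal to all vectors considered so far.

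A finite set of points is *feasible* if, for every $k$, replacing each nonleaf by $k$ fresh leaves over it gives an admissible Gram matrix. An infinite set is feasible if all its finite subsets are. Sets are considered up to isometries that preserve labels. To *add* a point always means to do so preserving feasibility.

LEMMA 7. (a) *In a feasible set, a point with label $\beta$ has its level in $\bar K_\beta$. Feasibility is preserved under pointwise limits of scalar products. The weak limit of a sequence of points with a common label can be added.*

(b) (Gluing) *Two feasible sets with isometric subsets embed in one feasible set in which those subsets are identified.*

(c) *Fresh points can be added, and so can $0$ with any label.*

(d) *Let $m$ be a nonleaf of a feasible set, and let $c^2|m|^2\in K_{\beta'}$. Suppose that $c^p$ is the same positive number for all $p$ with $\gamma_p\ne0$. Then $cm$ can be added with label $\beta'$.*

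PROOF. (a) The first claim follows from (2.6) and Lemma 2(c). For given labels, the levels of nonleaves and the overlaps of distinct leaves are bounded away from $1$. So the second claim follows from (T2). Fresh leaves can be added by definition. In the third claim we may therefore assume that distinct leaves $v_l$ tend weakly to $v$. For $1\ll l_1\ll\dots\ll l_k$, the scalar products of $v_{l_1},\dots,v_{l_k}$, among themselves and with any fixed finite set, approach those of $k$ fresh leaves over $v$.

(b) For finite sets of leaves, apply Lemma 5 to realize the first set by a tame tuple. Apply it again to extend the common part to the second set, and use (T2). In general, replace each nonleaf by infinitely many fresh leaves, using the same ones for common points. Glue finite subsets, pass to a limit by compactness, and recover the nonleaves as weak limits.

(c) Consider a finite tree grown from $0$ by successively taking fresh points. By Lemma 3(b), its nonleaves are asymptotically realized by optimal vectors. By Lemma 3(a) and (T1), fresh leaves over them can be sampled one at a time so as to form a tame tuple. Hence the tree is feasible. Given a point $v$ of any feasible set, glue at $v$ a tree with infinitely many children $v+e_l$ of the required level, where the $e_l$ are orthogonal. Then let $l\to\infty$ and use (a). To add $0$, glue over the empty set.

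(d) Here $H_N(cm)=c^pH_N(m)$, so $cm$ is optimal whenever $m$ is. As in (c), the pair $m,cm$ is feasible. Glue it at $m$. $\square$

We write $m\prec v$, and call $m$ an *ancestor* of $v$, if the two points have the same label and $(m,v)=|m|^2$. A *path* is a family $m(r)$, $r\in\bar K_\beta\cap[0,a]$, with label $\beta$ and $(m(r),m(r'))=r\wedge r'$. By Lemma 7, we can add a path ending at any given point. To a path with $a\in K_\beta$ we attach the vector
$$W=\beta\int\big(\psi(m(a))-\psi(m(r\wedge a))\big)\,d\mu_\beta(r),\tag{5.1}$$
where $\psi$ now has the original coefficients $\gamma_p$. Directly from the definitions, $(W,\psi(m(r)))=Y_\beta(r)$.

LEMMA 8. *Suppose that this path and a point $v$ with label $\beta'$ lie in a feasible set, and let $u=(m(a),v)$. Then*
$$(W,\psi(v))=Y_{\beta'}(b_{\beta,\beta'}(u))\le Y_{\beta'}(|v|^2).\tag{5.2}$$
*In particular, $b_{\beta,\beta}(a)=a$ for all $a\in K_\beta$.*

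PROOF. Continue the path up to a leaf $\sigma$, with increments orthogonal to the given set. This is possible by Lemma 7(c), applied to finite subsets. Averaging over fresh leaves extends (4.6) to all points other than $\sigma$. By the Riesz theorem, there is a vector $V$ with $|V|^2\le\alpha$ such that $(V,\psi(w))=z_{\beta''}((\sigma,w))$ for each point $w\ne\sigma$, where $\beta''$ is the label of $w$.

Let $M=\int\psi(m(r))\,d\mu_\beta(r)$. By (4.4), $(V,M)=\alpha$. The pair $\sigma,m(r)$ is feasible, so $b_{\beta,\beta}(r)\le r$. Then (4.5) gives $z_\beta(r)\ge\int\xi(r\wedge r')\,d\mu_\beta(r')$. Integrating in $r$, we get $\alpha\ge|M|^2$. Hence
$$|V-M|^2\le\alpha-2\alpha+\alpha=0.$$
Since $(m(r),v)=(m(r\wedge a),v)$, it follows that $(W,\psi(v))=\beta(\xi(u)-z_{\beta'}(u))$. Now use (4.5) and the bound $b(u)\le|v|^2$, which holds by the definition of $b$. For the last claim, take $v=m(a)$ and use that $Y_\beta$ is strictly increasing. $\square$

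LEMMA 9. *In a feasible set, suppose that $n\prec v$, $m\prec w$ and $(v-n,w)=0$. Then $(v-n,m)=0$. In particular, $\prec$ is transitive.*

PROOF. Replacing $w$ by a fresh leaf over it if necessary, assume that $w$ is a leaf. We may also assume that $n\ne v$ and $m\ne w$. Add fresh points $n+e_l$, $l\ge1$, at the level of $v$. Each triple $(w,n,n+e_l)$ is isometric to $(w,n,v)$. By gluing, we can add points $m_l\prec w$ of level $a=|m|^2$ with $(e_l,m_l)=(v-n,m)$.

A weak limit point $m_\infty$ of the $m_l$ can be added, and $(w,m_\infty)=a$. So $|m_\infty|^2\ge b(a)=a$, and the convergence along the subsequence is strong. Since $e_l\to0$ weakly, $(v-n,m)=0$. Transitivity is the case $w=n$. $\square$

**6. Proof of Theorems 1 and 2.** We first show that $W$ determines the end of its path up to a scalar. The argument is a continuous form of the classical uniqueness proof for tensor decompositions by simultaneous diagonalization.

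LEMMA 10. *Let $W,W'$ be attached to paths $(m(r))_{r\le a}$ and $(n(r))_{r\le b}$ with labels $\beta,\beta'$, where $a,b>0$. If $W=W'$, then $m(a)=c\,n(b)$, where $c^p$ is the same positive number for all $p$ with $\gamma_p\ne0$.*

PROOF. Let $\nu=\beta\mu_\beta([0,a))\delta_a-\beta\mu_\beta|_{(0,a)}$, and define $\nu'$ similarly. Then $\nu(\{a\})>0$ and $|\nu(\{r\})|\le\nu(\{a\})$ for all $r$. Whenever $\gamma_p\ne0$,
$$\int m(r)^{\otimes p}\,d\nu(r)=\int n(r)^{\otimes p}\,d\nu'(r).\tag{6.1}$$
Fix such a $p\ge3$, and let $A=\operatorname{supp}\nu\setminus\{0\}$.

Enlarge the Hilbert space so that $n(r)$ is defined for all $r\in[0,b]$, with scalar products $r\wedge r'$. Put $\varphi_v(r)=(v,m(r))$ and $\chi_v(r)=(v,n(r))$. Both families contain all Lipschitz functions vanishing at $0$. The map $v\mapsto\chi_v$ identifies the closed span $\mathcal V$ of the $n(r)$ with $\{\chi\in H^1[0,b]:\chi(0)=0\}$. If $v\perp\mathcal V$, then contracting (6.1) with $v$ shows that $\varphi_v=0$ on $A$. So $m(r)\in\mathcal V$ for $r\in A$.

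Let $X$ be the operator with values in $\mathcal V$ defined by $\chi_{Xv}(r)=r\chi_v(r)$. The right-hand side of (6.1) takes equal values on $(Xv,w,v_3,\dots,v_p)$ and $(v,Xw,v_3,\dots,v_p)$, hence so does the left. Since $v_3,\dots,v_p$ are arbitrary,
$$\varphi_{Xv}\varphi_w=\varphi_v\varphi_{Xw}\quad\text{on }A.$$
Fix $r\in A$ and take $w=m(r)$. We find that $m(r)$ is orthogonal to the range of $X-\theta$, where $\theta=\theta(r)=(Xm(r),m(r))/r$. That range contains every function in $\mathcal V$ that vanishes near $\theta$. Such functions are dense in $\{\chi:\chi(\theta)=0\}$ if $\theta\in(0,b]$, and dense in $\mathcal V$ otherwise. Therefore
$$m(r)=c(r)\,n(\theta(r)),\qquad\theta(r)\in(0,b],\qquad c(r)^2\theta(r)=r.$$
The map $\theta$ is injective, because distinct $m(r)$ are not proportional.

Put $c=c(a)$. Evaluate (6.1) on $v^{\otimes p}$, where $\chi_v$ is a tent function of height one shrinking to $\theta(a)$. This gives $\nu'(\{\theta(a)\})=c^p\nu(\{a\})$, so
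$$\nu(\{a\})a^{p/2}=|\nu'(\{\theta(a)\})|\,\theta(a)^{p/2}\le\nu'(\{b\})b^{p/2}.$$
The inequality is strict unless $\theta(a)=b$. Exchanging the two paths gives the reverse inequality. Hence $\theta(a)=b$ and $c^p>0$.

Next, $r=(m(r),m(a))=c(r)c\,\theta(r)$ shows that $c(r)=c$ on $A$. By (6.1), $\nu'$ is then $c^p$ times the image of $\nu$ under $\theta$. For any other $p'$ with $\gamma_{p'}\ne0$, the left-hand side of (6.1) in degree $p'$ is thus $c^{p'-p}$ times the right-hand side. Both sides are nonzero, since $\int r^{p'}d\nu>0$. So $c^{p'}=c^p$. $\square$

LEMMA 11. *Let $\sigma,\rho$ be distinct leaves of a feasible set, with $u=(\sigma,\rho)\ne0$. Then we can add nonleaves $m\prec\sigma$ and $n\prec\rho$ such that $(m,n)=u$ and $m=cn$, with $c$ as in Lemma 10. In any larger feasible set, $\sigma-m$ is orthogonal to all ancestors of $\rho$, and $\rho-n$ is orthogonal to all ancestors of $\sigma$.*

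PROOF. Let the labels be $\beta,\beta'$, and put $b=b_{\beta,\beta'}(u)$ and $a=b_{\beta',\beta}(u)$. Both are at least $u^2>0$. By the definition of $b$, a leaf at $\beta$ and a point $n$ of level $b$ at $\beta'$ with scalar product $u$ form a feasible pair. Add a fresh leaf over $n$, and glue the two leaves to $\sigma,\rho$. We obtain $n\prec\rho$ with $(\rho-n,\sigma)=0$. Similarly we obtain $m\prec\sigma$ of level $a$ with $(\sigma-m,\rho)=0$. Lemma 9 gives the stated orthogonality, and so $(m,n)=(m,\rho)=u$.

Add paths ending at $m$ and $n$, with vectors $W$ and $W'$. By (5.2), $(W,\psi(n(r)))\le Y_{\beta'}(r)$, with equality at $r=b$. Therefore, by (5.1),
$$(W,W')\ge\beta'\int\big(Y_{\beta'}(b)-Y_{\beta'}(r\wedge b)\big)\,d\mu_{\beta'}(r)=|W'|^2.$$
By symmetry, $(W,W')\ge|W|^2$. Hence $|W-W'|^2\le0$, and Lemma 10 applies. $\square$

Suppose that $\xi$ is not pure, or that the two labels agree. Then $c=\pm1$, where in the pure case we use Lemma 2(d). So $m$ and $n$ both have level $|u|$, and $c$ is the sign of $u$. In this situation, for a vector $w\neq0$ carrying the appropriate labels and for $s=\pm1$,
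$$w\prec\sigma,\quad sw\prec\rho\quad\Longrightarrow\quad s(\sigma,\rho)\ge|w|^2.\tag{6.2}$$
Indeed, $u=0$ is impossible, since Lemma 9 with $0\prec\sigma$ would give $(\sigma,w)=0$. If $u\neq 0$, Lemma 11 gives $(m,w)=(\sigma,w)=|w|^2$ and $(n,w)=(\rho,w)=s|w|^2$. So $c=s$ and $|m|\ge|w|$.

LEMMA 12. *In a feasible set, a leaf has at most one ancestor of each level.*

PROOF. Suppose that $m,n\prec\sigma$ have level $t\in(0,1)$ and that $(m,n)=r<t$. All points in this proof have the same label $\beta$.

Add fresh leaves $\sigma_l$ over $m$, for $l\ge1$. By gluing, add points $n_l$ such that $(m,\sigma_l,n_l)$ is isometric to $(m,\sigma,n)$. By Ramsey's theorem and Lemma 7(a), we may assume that $(n_l,n_k)=r'$ for all $l\ne k$. A weak limit $n_\infty$ of the $n_l$ has level $r'$, and $n_\infty\prec n_l\prec\sigma_l$. By transitivity, $(n_\infty,\sigma_l)=r'$. Since $\sigma_l\to m$ weakly, $r'=(n_\infty,m)=r$.

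Thus $(n_1,n_2)$ is isometric to $(m,n)$. Also, $(\sigma_1-m,\sigma_2)=0$, so Lemma 9 gives $(\sigma_1,n_2)=(m,n_2)=r$. Hence $\sigma_1$ has the same scalar products with $n_1,n_2$ as a fresh leaf over $n_1$. Take a copy $(n_1,n_2,\tau)$ of $(m,n,\sigma)$, add to it a fresh leaf over $n_1$, and glue, identifying this leaf with $\sigma_1$. We obtain a leaf $\tau$ with $n_1,n_2\prec\tau$ and
$$(\tau,\sigma_1)=(\sigma_1,\sigma_2)=t.$$
By (6.2) with $w=n_2$, we have $(\tau,\sigma_2)\ge t$. By Lemma 11, this overlap belongs to $K_\beta$.

The leaves $\sigma_1,\sigma_2,\tau$ are therefore isometric to three leaves of a tree growing from a point of level $t$. Gluing this tree gives them a common ancestor $m^*$ of level $t$. Apply Lemma 9 to $(\sigma_1-m,\sigma_2)=0$ and to $(\sigma_1-n_1,\tau)=0$. It gives $(m,m^*)=(n_1,m^*)=(\sigma_1,m^*)=t$. So $m=m^*=n_1$, which contradicts $(m,n_1)=r<t$. $\square$

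PROOF OF THEOREM 1. Let $Q$ be admissible. Realize it by leaves $\sigma^j$, and add paths $m_j(\cdot)$ ending at them. Suppose that $j\neq k$ and $q_{j,k}\ne0$, and let $s_{j,k}$ be its sign. By Lemmas 11 and 12,
$$|q_{j,k}|\in K_{\beta_j}\cap K_{\beta_k},\qquad m_j(|q_{j,k}|)=s_{j,k}\,m_k(|q_{j,k}|),$$
and $s_{j,k}=1$ unless $\xi$ is even.

Let $j,k,l$ be distinct, with $0<t=|q_{j,l}|\le|q_{l,k}|$. By (2.7), $t\in K_{\beta_k}$. By Lemma 7(d), we can add the vector $s_{l,k}m_l(t)=s_{j,l}s_{l,k}m_j(t)$ with label $\beta_k$. It is an ancestor of $m_k(|q_{l,k}|)$, hence of $\sigma^k$. By (6.2),
$$s_{j,l}s_{l,k}\,q_{j,k}\ge\min(|q_{j,l}|,|q_{l,k}|).$$
In particular, $q_{j,k}\ne0$ is an equivalence relation. Choose an index $l$ in each class, and put $s_l=1$ and $s_j=s_{j,l}$ for the other indices of the class. Then (1.4) holds.

Conversely, assume (1.4). When $\xi$ is even, the Gibbs measures are symmetric, so we may take all $s_j=1$. We argue by induction on $n$. Suppose that $\sigma^1,\dots,\sigma^{n-1}$ are feasible with the required overlaps, and add their paths. Choose $l<n$ to maximize $t=u_{l,n}$. Add $m_l(t)$ with label $\beta_n$, and let $\sigma^n$ be a fresh leaf over it. Then $(\sigma^n,\sigma^l)=t$.

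For any other $j<n$, Lemmas 9, 11 and 12 show that $\sigma^j-m_l(u_{j,l})$ is orthogonal to all ancestors of $\sigma^l$. Therefore
$$(\sigma^n,\sigma^j)=(m_l(t),m_l(u_{j,l}))=\min(t,u_{j,l})=u_{j,n},$$
where the last equality follows from (1.4) and the choice of $l$. So $Q$ is admissible. This holds along every ultrafilter, so the limit in (1.3) exists. $\square$

PROOF OF THEOREM 2. Realize an admissible $Q$ by leaves $\sigma^j$, and add their ancestors $m_j$ of level $q_{\beta_j}$. Let $j\ne k$. If $q_{j,k}=0$, two applications of Lemma 9 give $(m_j,m_k)=0$. Otherwise, by Lemmas 11 and 12, $q_{j,k}=(m_j,m_k)$ and $m_j=cm_k$ with $c^p>0$. Group the indices according to the line spanned by $m_j$, leaving those with $m_j=0$ as singletons. This gives the stated form.

Conversely, consider a block containing an index $j$ with $q_{\beta_j}>0$. Take a fresh point $m_j$ over $0$ at that level. By Lemma 7(d), add its appropriate multiples for the other indices of the block, using $0$ when $q_{\beta_k}=0$. Do this for each such block, and use $0$ for all remaining indices. Fresh leaves over these points have Gram matrix $Q$. $\square$

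PROOF OF COROLLARY 1. The equivalence is Theorem 1 with $n=2$, together with (T2) and compactness. Suppose that $0<q\in K_\beta\cap K_{\beta'}$. By (2.7), $\beta x_\beta=\beta'x_{\beta'}$ on $[0,q)$, which contradicts (a). Under (b), Lemma 2(d) shows that both minimizers are carried by $\{0,q\}$. Then (2.7) at the point $q$ reads $\beta(1-q)=\beta'(1-q)$, which contradicts $\beta\ne\beta'$. $\square$
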